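\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wt}{\widetilde}
\newcommand{\BM}{\overline{H}}

\begin{document}
\title{End compressibility and the geometric connectivity\\ of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funar and Gadgil proved that a simply connected, end compressible open manifold of dimension at least five is exhausted by compact simply connected submanifolds, and they left dimension four open. We construct a smooth end compressible $4$-manifold $W$, homotopy equivalent to $S^2$, such that $W\times[0,1]$ has such an exhaustion but no open topological $4$-manifold in the proper homotopy type of $W$ has one. In dimensions $n\ge5$ we correct their criterion for the absence of $1$-handles and extend it to higher indices. For every $k\le n-4$ we give a necessary and sufficient homotopical condition for an open $n$-manifold to have a proper handle decomposition without handles of index $1,\dots,k$.
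\end{abstract}

\noindent
One tries to enlarge a compact piece of a simply connected open manifold to a simply connected one by adding arcs and discs that lie outside it. End compressibility, introduced by Funar and Gadgil \cite{FG}, is the algebraic condition which provides enough singular discs. From dimension $5$ on these discs are embedded by general position. In dimension $4$ they have double points, and each double point creates a new loop to be killed.

\vspace{0.2cm}\noindent
We show that in dimension $4$ this process may be impossible to complete, whatever choices are made. The reason is an intersection number in a covering space of a neighborhood of infinity. It does not depend on the smooth structure, and it persists in every open $4$-manifold of the same proper homotopy type.

\vspace{0.2cm}\noindent
Passing from a simply connected exhaustion to a handle decomposition without $1$-handles is a separate problem. Even in high dimensions it requires a finiteness condition at infinity. We identify that condition, and we treat at the same time all indices in the range of Wall's theorem for compact manifolds.

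\tableofcontents

\section{Statements of the results}

An open manifold is connected, non-compact and without boundary. Manifolds are PL unless another category is named.

\begin{definition}
A {\em proper handle decomposition} of an open manifold is an exhaustion by compact submanifolds, starting with a ball, each obtained from the preceding one by adding a collar and finitely many handles. The manifold is {\em geometrically $k$-connected} if it has such a decomposition without handles of index $1,\dots,k$. For $k=1$ we write {\em g.s.c.}

A polyhedron is {\em weakly geometrically simply connected} ({\em w.g.s.c.}) if every compact subset lies in a compact simply connected subpolyhedron. For topological manifolds one uses compact topological submanifolds instead.
\end{definition}

We say that $X'$ {\em properly dominates} $X$ if there are proper maps $g:X\to X'$ and $f:X'\to X$ with $fg$ properly homotopic to the identity. The definitions of end compressibility and of Dehn exhaustibility are recalled in Section~\ref{S:compress}.

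The main theorem of \cite{FG} says that w.g.s.c.\ open manifolds are end compressible. For simply connected open manifolds of dimension $n\ge5$ it also asserts the two implications
\begin{equation}\label{E:FG}
\text{end compressible}\ \Longrightarrow\ \text{w.g.s.c.}\ \Longrightarrow\ \text{g.s.c.}
\end{equation}
It is further proved there that for $n\ne4$ an $n$-manifold properly dominated by a w.g.s.c.\ polyhedron is w.g.s.c. Our first result settles the remaining dimension.

\begin{theorem}\label{T:four}
There is a smooth open $4$-manifold $W$, homotopy equivalent to $S^2$, with the following properties.
\begin{enumerate}
\item $W$ is end compressible and Dehn exhaustible, and $W\times[0,1]$ is w.g.s.c.
\item Let $W'$ be an orientable open topological $4$-manifold which properly dominates $W$, for instance $W$ itself. Then there is a compact set $K^*\subset W'$ such that $H_1(L;\Q)\neq0$ for every compact connected ANR $L$ with $K^*\subset L\subset W'$.
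\end{enumerate}
\end{theorem}

\begin{corollary}
No open topological $4$-manifold proper homotopy equivalent to $W$ is w.g.s.c. In particular, the first implication in \eqref{E:FG} and the domination theorem of \cite{FG} both fail in dimension $4$, in the topological, PL and smooth categories.
\end{corollary}

\begin{remark}
Funar and Gadgil expected that some open $4$-manifold would fail to be w.g.s.c.\ while its product with a ball is w.g.s.c.\ \cite[\S1 and \S5.2]{FG}. Theorem~\ref{T:four} confirms this, and shows that the failure can occur throughout a proper homotopy type of $4$-manifolds. In dimension $3$, by contrast, Dehn exhaustible manifolds are w.g.s.c., by Po\'enaru's version of Dehn's lemma \cite{Po}.

Two earlier examples are related to ours. Lasheras found a $2$-complex which is not w.g.s.c.\ although it satisfies the polyhedral analogue of Dehn exhaustibility (see \cite[\S2.1]{FO}). Venema \cite{Ve} constructed an open $4$-manifold with the homotopy type of $S^2$ and no compact core. Our construction uses Casson's self-plumbed handles \cite{Ca}, and our obstruction is an equivariant form of van Kampen's embedding obstruction \cite{vK}.
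\end{remark}

We turn to the second implication in \eqref{E:FG}, which needs an additional hypothesis. A {\em neighborhood of infinity} in a connected locally finite polyhedron is a closed subpolyhedron with relatively compact complement.

\begin{definition}
A connected locally finite polyhedron is {\em inward $k$-tame} if every neighborhood of infinity $N$ contains a compact set $C$ such that every map from a $k$-dimensional complex to $N$ is homotopic, in $N$, to a map into $C$.
\end{definition}

This is a truncated form of inward tameness (see \cite{Gu}). For $k=1$ it says that all components of all neighborhoods of infinity have finitely generated fundamental groups, which is the {\em Tucker property} \cite{Tu,MT}.

\begin{theorem}\label{T:high}
Let $W^n$ be an open manifold and let $1\le k\le n-4$.
\begin{enumerate}
\item $W^n$ has a proper handle decomposition with finitely many handles of index at most $k$ if and only if it is inward $k$-tame.
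\item $W^n$ is geometrically $k$-connected if and only if it is $k$-connected and inward $k$-tame.
\end{enumerate}
\end{theorem}

Nothing is assumed about the number of ends or about the stability of their fundamental groups. Both conditions in the second part pass to properly dominated spaces (Lemma~\ref{L:tame}), so we obtain:

\begin{corollary}
For $1\le k\le n-4$, an open $n$-manifold properly dominated by a geometrically $k$-connected open manifold, of any dimension, is geometrically $k$-connected.
\end{corollary}

For $n\ge5$, then, g.s.c.\ means simply connected and Tucker. The Tucker property cannot be replaced by end compressibility:

\begin{proposition}\label{P:example}
For every $n\ge4$ there is a contractible open $n$-manifold which is an increasing union of copies of $S^{n-2}\times D^2$, and whose proper handle decompositions all have infinitely many $1$-handles.
\end{proposition}

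\begin{remark}
Thus the second implication in \eqref{E:FG} is false as stated. Its proof in \cite[\S2.3]{FG} uses that $(\cl(M_{j+1}-M_j),\partial M_j)$ is $1$-connected when $M_j\subset M_{j+1}$ are simply connected. However, van Kampen's theorem gives only normal generation of the fundamental group by the boundary. The first implication is not affected.

For $n\ge5$ the failure can also be read off from the literature. Adiprasito and Funar \cite[\S3]{AF} construct unions of compact contractible manifolds whose ends are not of type $F_1$, while finitely many $1$-handles imply the Tucker property by \cite[\S3.2]{FO}. We include Proposition~\ref{P:example} because its proof is short and explains the hypothesis of Theorem~\ref{T:high}.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{T:high} follows Siebenmann's method of improving neighborhoods of infinity \cite{Si}, which Guilbault \cite{Gu} adapted to inward tame ends with non-stable fundamental group. The case $k=1$ of the first part is mentioned without proof in \cite[\S1]{FG}.

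The theorem does not extend to $(n,k)=(4,1)$. Levine and Lidman \cite{LL} found compact smooth $4$-manifolds homotopy equivalent to $S^2$ in which no PL embedded sphere generates $H_2$. Their interiors are simply connected and inward $1$-tame. If there were no $1$-handles, a generator of $H_2$ would be carried by a single $2$-handle after finitely many slides. Its core and the cone on its attaching circle would then form such a sphere.
\end{remark}

\begin{remark}
We do not know whether the manifold in Theorem~\ref{T:four} can be chosen contractible. We also do not decide Po\'enaru's conjecture on the interiors of compact contractible $4$-manifolds \cite[\S1]{FG}, nor the case $k=n-3$ of Theorem~\ref{T:high} for $n\ge5$.
\end{remark}

\subsection*{Outline of the paper}

In Section~\ref{S:example} we construct $W$ and prove the first part of Theorem~\ref{T:four}. Section~\ref{S:obstruction} introduces the obstruction and proves the second part. Section~\ref{S:high}, which is independent of these two, contains the proofs of Proposition~\ref{P:example} and Theorem~\ref{T:high}.

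\section{An end compressible 4-manifold}\label{S:example}

\subsection{Algebraic preliminaries}

Let $M$ be obtained from $B^4$ by attaching a $2$-handle along the trefoil with framing $0$. Then $M\simeq S^2$, and $\Sigma=\partial M$ is a torus bundle over the circle. So $\Sigma$ is aspherical and $\pi_1(\Sigma)=\Z^2\rtimes\langle t\rangle$. Represent $t$ by an embedded edge loop through the base point.

For $m\ge0$ let $Y_m$ be obtained from $\Sigma$ by attaching loops $z_1,\dots,z_m$ at the base point, and $2$-cells $d_1,\dots,d_m$ along the words $tz_it^{-1}z_i^{-2}$. Its fundamental group is
\[
G_m=(\Z^2*\Lambda_1*\dots*\Lambda_m)\rtimes\langle t\rangle ,
\]
where $\Lambda_i\cong\Z[1/2]$ contains $z_i$, and $t$ acts on $\Lambda_i$ by doubling. These groups form a strictly increasing sequence, whose union we call $G$.

The complex $Y_m$ is the union of $\Sigma$ and $m$ mapping tori of the degree two map of the circle, glued along the loop $t$. All these pieces are aspherical and $t$ has infinite order in each. Hence $Y_m$ is aspherical.

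In the cellular chain complex of the universal cover of $Y_m$, relative to the preimage of $\Sigma$, we have
\begin{equation}\label{E:fox}
\partial d_i=\lambda_i\,[z_i],\qquad \lambda_i=t-1-z_i,
\end{equation}
where $[z_i]$ denotes the lifted edge. The augmentation of $\lambda_i$ is $-1$, so $H_1(Y_m,\Sigma)=0$. The relation $tz_i=z_i^2t$ gives
\begin{equation}\label{E:identity}
\lambda_i(z_i-1)=(z_i^2-1)(t-1).
\end{equation}

\begin{lemma}\label{L:coset}
Put $P=G_m$ and $z=z_{m+1}$. The map $P\times P\to G$, $(p,q)\mapsto p^{-1}zq$, is injective, and its image contains neither $z^{-1}$ nor any element of $P$.
\end{lemma}

\begin{proof}
The image misses $P$ because $z\notin P$. Suppose that $p^{-1}zq=z^{\pm1}$. Then $p$ and $q$ have the same exponent sum in $t$, so $p=t^kp_0$ and $q=t^kq_0$ with $p_0,q_0\in\Z^2*\Lambda_1*\dots*\Lambda_m$. The equation becomes $p_0^{-1}z^{2^{-k}}q_0=z^{\pm1}$. By the normal form in a free product, $p_0=q_0=1$, $k=0$, and the sign is $+$. This excludes $z^{-1}$. It also shows that $z$ has trivial stabilizer in $P\times P$, which gives injectivity.
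\end{proof}

The group $G$ is {\em locally indicable}, that is, every non-trivial finitely generated subgroup maps onto $\Z$. Indeed, such a subgroup either maps non-trivially to $\langle t\rangle$, or lies in a free product of torsion-free abelian groups, where Kurosh's theorem applies. We will use this through the following theorem of Howie and Schneebeli \cite{HS}, which extends work of Strebel \cite{St}.

\begin{theorem}\label{T:HS}
Let $P$ be a locally indicable group, and let $J$ be an $s\times r$ matrix over $\Q P$ whose augmentation has rank $r$. Then the map $v\mapsto Jv$ of column vectors, from $(\Q P)^r$ to $(\Q P)^s$, is injective.
\end{theorem}

\subsection{The construction}

We define compact oriented smooth $4$-manifolds $M=K_0\subset K_1\subset\cdots$, each in the interior of the next. Put $E_m=K_m-\inte M$, so that $E_0=\Sigma$. For $m\ge1$ we will have:
\begin{itemize}
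\item[(a)] $E_m$ is built from a collar on $\Sigma$ with handles of index $1$ and $2$.
\item[(b)] There are a map $j_{m-1}:Y_{m-1}\to E_m$, equal to the identity on $\Sigma$, and a based loop $z_m$ in $E_m$, which together give a homotopy equivalence $Y_{m-1}\vee S^1\to E_m$.
\end{itemize}

To obtain $K_1$, add a $1$-handle and a collar to $M$, and let $z_1$ run once over the handle.

Suppose that $K_m$ has been constructed. Turning the handles in (a) upside down shows that $\partial K_m$ is connected and that $\pi_1(\partial K_m)\to\pi_1(E_m)$ is onto. Choose an embedded circle in $\partial K_m$ which is freely homotopic in $E_m$ to $tz_mt^{-1}z_m^{-2}$. Attach a $2$-handle to $K_m$ along it, with any framing. Call the result $L_m$, and call the core of the handle $D_m$. The equivalence in (b) extends to a homotopy equivalence
\begin{equation}\label{E:model}
Y_m\longrightarrow E_m\cup D_m
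\end{equation}
which sends a smaller disc in $d_m$ homeomorphically onto $D_m$, and the remaining annulus into $E_m$.

Now plumb the new handle once with itself, away from its attaching region and preserving the orientation, and add a collar. The result is $K_{m+1}$. There is an immersion $\iota_m:L_m\to K_{m+1}$ which is the inclusion on $K_m$ and has no double points on $K_m$. Its restriction to $D_m$ has exactly one double point $\iota_m(y)=\iota_m(y')$, which is transverse.

Let $j_m$ be the map \eqref{E:model} followed by $\iota_m$. Let $z_{m+1}$ be the double point loop. It is the image under $j_m$ of a path in the characteristic disc of $d_m$ from its base point to $y$, followed by a path in that disc from $y'$ back to its base point. The manifold $E_{m+1}$ deformation retracts onto $E_m\cup D_m$ with $y$ and $y'$ identified, which gives (b). Attaching a once self-plumbed handle amounts to attaching a $1$-handle and a $2$-handle, which gives (a).

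Set
\[
W=\bigcup_m K_m,\qquad E=W-\inte M .
\]
By (b), $E$ is aspherical with fundamental group $G$, and the image of $\pi_1(E_m)$ in $G$ is $G_m$.

\subsection{End compressibility of $W$}\label{S:compress}

We recall two definitions from \cite[\S3 and \S5.1]{FG}. A simply connected open manifold is {\em Dehn exhaustible} if the inclusion of every compact subset extends to an immersion of a compact simply connected polyhedron, with no double points on that subset.

Let $T\subset\inte T'$ be compact connected submanifolds of codimension zero. Consider the homomorphisms
\[
\varphi:\pi_1(\partial T)\to\pi_1(T),\qquad \psi:\pi_1(\partial T)\to\pi_1(T'-\inte T),
\]
where the fundamental group of a disconnected space means the free product over its components. The pair $(T',T)$ is {\em stably compressible} if there are a free group $F_r$ of finite rank and a homomorphism $\beta:F_r\to\pi_1(T'-\inte T)$ such that
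\[
(\varphi*1)\bigl(\ker(\psi*\beta)\bigr)=(\varphi*1)\bigl(\pi_1(\partial T)*F_r\bigr)\quad\text{in }\pi_1(T)*F_r .
\]
A simply connected open manifold is {\em end compressible} if every exhaustion in which all the maps $\varphi$ are onto has a subsequence whose consecutive pairs are stably compressible. (One also asks that each component of $T'-\inte T$ meet just one component of $\partial T$. This is automatic in a simply connected manifold.)

\begin{proof}[Proof of Theorem~\ref{T:four}, first part]
By \eqref{E:model} we have $L_m\simeq M\cup_\Sigma Y_m$. Since $t$ is null-homotopic in $M$, each cell $d_i$ cancels $z_i$ up to homotopy. Hence $M\subset L_m$ is a homotopy equivalence. The inclusion $K_m\subset K_{m+1}$ factors through $L_m$, so $M\subset W$ is a homotopy equivalence too. The immersions $\iota_m$ show that $W$ is Dehn exhaustible.

Lift $\iota_m|D_m$ to an embedding in $W\times[0,1]$ by giving $y$ and $y'$ different last coordinates. The union of this disc with $K_m\times[0,1]$ is a compact polyhedron homotopy equivalent to $L_m$. Thus $W\times[0,1]$ is w.g.s.c.

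End compressibility follows as in \cite[\S5.2]{FG}. Suppose that $\varphi$ is onto, that $T\subset\inte K_m$, and that $K_{m+1}\subset T'$. Choose a handle decomposition of $L_m-\inte T$ on $\partial T$ without $0$-handles. The immersion $\iota_m$ sends $L_m-\inte T$ into $T'-\inte T$, so the $1$-handles define a homomorphism $\beta$. The attaching circles of the $2$-handles lie in $\ker(\psi*\beta)$. Their images normally generate $\pi_1(T)*F_r$, because $L_m$ is simply connected. Since $\varphi*1$ is onto, the image of $\ker(\psi*\beta)$ is a normal subgroup, and hence it is the whole group.
\end{proof}

\section{The obstruction in dimension 4}\label{S:obstruction}

Throughout this section homology has rational coefficients.

\subsection{Intersection numbers of infinite cycles}

We write $\BM_*$ for Borel--Moore homology of locally compact spaces (see \cite[Chapter IX]{Iv}), and $\BM_*(A,B)=\BM_*(A-B)$ when $B$ is closed in $A$. This theory has restriction maps to open subsets. It is functorial for proper maps of pairs and invariant under proper homotopies of pairs. For locally finite complexes it is computed by infinite cellular chains. If $A$ is closed in an oriented $4$-manifold $\Omega$ without boundary, then
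\begin{equation}\label{E:duality}
\BM_2(A)\cong H^2(\Omega,\Omega-A).
\end{equation}
By means of \eqref{E:duality}, classes can be pulled back along maps of oriented $4$-manifolds. If $g$ is such a map, proper and of degree $\delta$ over every component, then $g_*g^*=\delta$ by the projection formula.

Let $\rho:\wt E\to E$ be the universal cover, on which $G$ acts preserving the orientation. Fix $m\ge1$ and put
\[
P=G_m,\qquad z=z_{m+1}.
\]
For $0\le k\le m$ let $\wt E_k=\rho^{-1}(E_k)$ and $\Omega_k=\wt E-\wt E_k$. The components of $\wt E_k$ correspond to the cosets in $G/G_k$. Let $R_k$ be the union of the components which correspond to $P/G_k$. Then
\[
R_k\cap zR_k=\emptyset,\qquad R_l\cap\wt E_k=R_k\quad(k\le l\le m).
\]

\begin{definition}
A subset $A\subset\wt E$ is {\em $k$-clean} if it is the union of the $P$-translates of a compact set, and $A\cap\wt E_k\subset R_k$.
\end{definition}

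A $k$-clean set is closed, and it is $k'$-clean for $k'\le k$. A finite union of $k$-clean sets is $k$-clean.

\begin{lemma}
If $A$ is $k$-clean, then $A\cap zA$ is a compact subset of $\Omega_k$.
\end{lemma}

\begin{proof}
Write $A=PC$ with $C$ compact. The sets $pC$ and $zqC$ meet only if $C$ meets $p^{-1}zqC$. By proper discontinuity and Lemma~\ref{L:coset}, this happens for finitely many pairs $(p,q)$. Moreover $A\cap zA\cap\wt E_k\subset R_k\cap zR_k=\emptyset$.
\end{proof}

For $A$ $k$-clean and $\alpha\in\BM_2(A,A\cap\wt E_k)$ we can therefore define
\[
\sigma(\alpha)=\alpha\cdot z\alpha\in\Q .
\]
Precisely, the classes dual to $\alpha$ and $z\alpha$ have a cup product in $H^4(\Omega_k,\Omega_k-(A\cap zA))$, and we evaluate it on the orientation class. Naturality of the cup product gives three properties.
\begin{itemize}
\item[(i)] $\sigma(\alpha)$ does not change if $A$ is replaced by a larger $k$-clean set.
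\item[(ii)] If $A$ is $l$-clean, with $k\le l\le m$, then $\sigma(\alpha)$ does not change when $\alpha$ is restricted to $A-\wt E_l$.
\item[(iii)] $\sigma(\alpha)=0$ if $\alpha$ comes from a closed subset $B\subset A$ with $B\cap zB=\emptyset$.
\end{itemize}

We first compute $\sigma$ on the model complex. Let $\wt Y$ be the universal cover of $Y_m$, and let $\wt\jmath:\wt Y\to\wt E$ be the based lift of $j_m$. Let $\wt d$ be the based lift of the cell $d_m$. In any cover we write $\wt\Sigma$ for the preimage of $\Sigma$.

\begin{lemma}\label{L:model}
If $\xi\in\BM_2(\wt Y,\wt\Sigma)$ has coefficient $c$ on the cell $\wt d$, then $\sigma(\wt\jmath_*\xi)=\pm c^2$.
\end{lemma}

\begin{proof}
Let $\wt D$ be the lift of the immersed disc $\iota_m(D_m)$ determined by $\wt d$. The image of $\wt\jmath$ lies in the $m$-clean set $A=R_m\cup P\wt D$. By the definition of $z$, the disc $\wt D$ meets $g\wt D$ only for $g\in\{1,z,z^{-1}\}$, and it meets $z\wt D$ transversely in a single point. By Lemma~\ref{L:coset}, $p\wt D$ meets $zq\wt D$, with $p,q\in P$, only when $p=q=1$.

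So $A\cap zA$ is one point. Near this point $A$ coincides with $\wt D$ and $zA$ with $z\wt D$. The two cycles have multiplicity $c$ along these discs.
\end{proof}

\subsection{A non-vanishing result}

The next proposition shows that the double point of $D_m$ is detected by every compact space which uses the generator $z_m$, uses no later generator, and has no first homology relative to $\Sigma$.

\begin{proposition}\label{P:key}
Let $X\supset\Sigma$ be a compact connected ANR with $H_1(X,\Sigma)=0$. Let $\phi:X\to E$ be the identity on $\Sigma$, and suppose that $\phi_*\pi_1(X)$ is contained in $P=G_m$ but not in $G_{m-1}$. Let $\wt X\to X$ be the induced, possibly disconnected, cover with group $P$, and let $\wt\phi:\wt X\to\wt E$ be the based equivariant lift. If $\wt\phi(\wt X)$ is $0$-clean, then there is a class $\alpha\in\BM_2(\wt X,\wt\Sigma)$ with $\sigma(\wt\phi_*\alpha)\neq0$.
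\end{proposition}

\begin{proof}
The group $\pi_1(X)$ is finitely presented. So there is a finite complex, obtained from $\Sigma$ by attaching loops $x_1,\dots,x_r$ and $2$-cells $e_1,\dots,e_s$, with a map to $X$ which is the identity on $\Sigma$ and an isomorphism on $\pi_1$. By (i) we may replace $X$ by this complex.

Consider $\widehat E=(\Omega_0\cup R_0)/P$. It is an aspherical manifold with boundary $\Sigma$ and fundamental group $P$. By cleanness, $\phi$ and $j_m$ lift to maps $\widehat\phi$ and $\widehat\jmath$ into $\widehat E$. The map $\widehat\jmath$ is a homotopy equivalence and is the identity on $\Sigma$. Hence $\widehat\phi$ is homotopic rel $\Sigma$ to $\widehat\jmath h$, for a cellular map $h:X\to Y_m$. The image of this homotopy is compact, so its preimage in $\wt E$ is $0$-clean. Thus
\[
\sigma(\wt\phi_*\alpha)=\sigma(\wt\jmath_*\wt h_*\alpha)
\]
for every $\alpha$. By Lemma~\ref{L:model}, it suffices to find $\alpha$ such that $\wt h_*\alpha$ has coefficient $1$ on $\wt d$.

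The finite cellular chains of $(\wt X,\wt\Sigma)$ and of $(\wt Y,\wt\Sigma)$ form free left $\Q P$-modules. Write
\[
\partial e_i=\sum_l J_{il}[x_l],\qquad \wt h[x_l]=v_l[z_m]+\cdots,\qquad \wt h(e_i)=u_i\wt d+\cdots,
\]
where the omitted terms involve only the cells $z_k$ and $d_k$ with $k<m$. Regard $u=(u_i)$ and $v=(v_l)$ as columns. Since $\wt h$ is a chain map, \eqref{E:fox} gives
\begin{equation}\label{E:chain}
Jv=u\lambda_m .
\end{equation}

\begin{lemma}\label{L:notimage}
The column $u$ does not belong to $J(\Q P)^r$.
\end{lemma}

\begin{proof}
Suppose that $u=Jw$. Then $J(v-w\lambda_m)=0$ by \eqref{E:chain}. The augmentation of $J$ has rank $r$, because $H_1(X,\Sigma)=0$. Theorem~\ref{T:HS} therefore gives $v_l=w_l\lambda_m$ for all $l$.

Let $o\in\Q[P/G_{m-1}]$ be the trivial coset. Consider the $\Q P$-linear map $C_1(\wt Y,\wt\Sigma)\to\Q[P/G_{m-1}]$ which sends $[z_k]$ to $(z_k-1)o$. It vanishes on $[z_k]$ for $k<m$. It sends the lift of an edge loop representing $g\in P$ to $(g-1)o$. Using \eqref{E:identity} and $t\in G_{m-1}$, we get
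\[
(\phi_*(x_l)-1)\,o=v_l(z_m-1)\,o=w_l(z_m^2-1)(t-1)\,o=0 .
\]
So every $\phi_*(x_l)$ lies in $G_{m-1}$. The same holds for $\pi_1(\Sigma)$, and hence for all of $\phi_*\pi_1(X)$. This contradicts the hypothesis.
\end{proof}

By Lemma~\ref{L:notimage} there is a $\Q$-linear form $\ell$ on $(\Q P)^s$ which vanishes on $J(\Q P)^r$ and has $\ell(u)=1$. There are unique formal sums $\alpha_1,\dots,\alpha_s$ of elements of $P$, with rational coefficients and possibly infinite support, such that
\[
\ell(w)=\text{the coefficient of }1\text{ in }\sum_i\alpha_iw_i\qquad\text{for all }w\in(\Q P)^s .
\]
For every $l$ and every $p\in P$, the coefficient of $1$ in $\sum_i\alpha_iJ_{il}\,p$ is zero. Hence $\sum_i\alpha_iJ_{il}=0$ for every $l$, that is, $\alpha=\sum_i\alpha_ie_i$ is an infinite cycle of $(\wt X,\wt\Sigma)$. The coefficient of $\wt d$ in $\wt h_*\alpha$ is $\ell(u)=1$.
\end{proof}

This already settles the case of $W$ itself.

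\begin{corollary}\label{C:W}
Every compact connected ANR $L$ with $K_1\subset L\subset W$ has $H_1(L)\ne0$.
\end{corollary}

\begin{proof}
Suppose that $H_1(L)=0$, and put $X=L-\inte M$. This is a compact connected ANR with $H_1(X,\Sigma)=H_1(L,M)=0$. The image of $\pi_1(X)$ in $G$ is finitely generated and contains $z_1$. So there is an $m\ge1$ such that it lies in $G_m$ but not in $G_{m-1}$. The cover $\wt X$ is a $0$-clean union of components of $\rho^{-1}(X)$, and it is disjoint from $z\wt X$ because $z\notin P$. Property (iii) now contradicts Proposition~\ref{P:key}.
\end{proof}

\subsection{Proof of the second part of Theorem~\ref{T:four}}

Let $g:W\to W'$ and $f:W'\to W$ be proper maps, and let $F:W\times[0,1]\to W$ be a proper homotopy from the identity to $fg$. Then $g$ has degree $\pm1$. We orient $W'$ so that the degree is $1$.

Disjoint sets over $W'$ need not have disjoint images under $f$. Their preimages under $g$ are disjoint, however, and $F$ lets us compare images with preimages. The choices below keep this comparison inside a clean set.

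\vspace{0.2cm}\noindent
{\em The choice of $K^*$.} An open topological $4$-manifold is smoothable \cite[\S8.2]{FQ}. So $W'$ is exhausted by compact connected submanifolds with bicollared boundary. Choose two of these, $K'$ and $K''$, and integers $1\le a<b<c<d$, in the following order:
\begin{enumerate}
\item $f^{-1}(M)\subset\inte K'$;
\item $f(K')\cup g^{-1}(K')\subset\inte K_a$ and $F^{-1}(M)\subset\inte K_a\times[0,1]$;
\item $F(K_a\times[0,1])\subset K_b$;
\item $F^{-1}(K_b)\subset K_c\times[0,1]$;
\item $K'\cup f^{-1}(K_b)\cup g(K_c)\subset\inte K''$;
\item $f(K'')\cup F(K_c\times[0,1])\subset K_d$.
\end{enumerate}
Put $K^*=K''\cup g(K_{d+1})$. Suppose that $L\supset K^*$ is a compact connected ANR with $H_1(L)=0$. We will derive a contradiction.

\vspace{0.2cm}\noindent
{\em The space $X$.} Put $V=L-\inte K'$, and attach $V$ to $E_a\cup D_a$ by the map $f:\partial K'\to E_a$:
\[
X=(E_a\cup D_a)\cup_f V .
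\]
This is a compact ANR. It is connected, because every component of $V$ meets $\partial K'$. Let $\phi:X\to E$ be $\iota_a$ on $E_a\cup D_a$ and $f$ on $V$. We have
\[
H_1(X,E_a\cup D_a)=H_1(L,K')=0,\qquad H_1(E_a\cup D_a,\Sigma)=H_1(Y_a,\Sigma)=0 .
\]
Hence $H_1(X,\Sigma)=0$. Let $m$ be the least integer with $\phi_*\pi_1(X)\subset G_m$.

\begin{lemma}
We have $m>d$.
\end{lemma}

\begin{proof}
The image of $\pi_1(E_{d+1})$ in $G$ is larger than $G_d$. By van Kampen's theorem there is therefore a loop $\gamma$ in $K_{d+1}-\inte K_c$, based at a point $x_0\in\partial K_c$, whose class is not in $G_d$. Here $x_0$ is joined to the base point inside $E_c$.

The loop $g\gamma$ lies in $V$. Its base point $g(x_0)$ can be joined to $\partial K'$ in $K''-\inte K'$, and $f$ sends this path into $E_d$. The homotopy $F$ takes $\gamma$ to $fg\gamma$ inside $E$, and it moves $x_0$ inside $E_d$. So $\phi_*\pi_1(X)$ contains a conjugate of the class of $\gamma$ by an element of $G_d$. This conjugate is not in $G_d$.
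\end{proof}

From now on $P$, $z$, $R_k$ and $\sigma$ refer to this $m$.

\vspace{0.2cm}\noindent
{\em The lifts.} Let
\[
\wt N'=\{(x,e)\in(W'-\inte K')\times\wt E:\ f(x)=\rho(e)\},\qquad \wt f(x,e)=e .
\]
This is a cover of $W'-\inte K'$ with group $G$. The $P$-cover $\wt X$ is a union of components of the $G$-cover $\phi^*\wt E$ of $X$. Let $\wt V\subset\wt N'$ be the corresponding $P$-cover of $V$. It is closed and $P$-invariant, and $\wt V\cap z\wt V=\emptyset$. The map $\wt f$ sends the part of $\wt V$ over $\partial K'$ into $R_a$.

Let $\wt O=\rho^{-1}(W-\inte K_a)$. By the second choice, $F$ lifts to a proper $G$-equivariant homotopy $\wt F:\wt O\times[0,1]\to\wt E$ which starts at the inclusion. Define
\[
\wt g:\wt O\to\inte\wt N',\qquad \wt g(e)=\bigl(g\rho(e),\wt F(e,1)\bigr).
\]
This map is $G$-equivariant, and $\wt f\wt g=\wt F_1$. Finally put
\[
B=\wt g^{-1}(\wt V),\qquad A=\wt\phi(\wt X)\cup\wt F(B\times[0,1]).
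\]
Then $B$ is a closed subset of $A$, and $B\cap zB=\emptyset$.

\begin{lemma}\label{L:clean}
The set $A$ is $b$-clean.
\end{lemma}

\begin{proof}
The quotient $B/P=g^{-1}(V)-\inte K_a$ is compact. So $A$ is the union of the $P$-translates of a compact set. Next we note that
\begin{equation}\label{E:near}
(x,e)\in\wt V\ \text{ and }\ x\in K''\quad\Longrightarrow\quad e\in R_d .
\end{equation}
To see this, join $x$ to $\partial K'$ by a path in $K''-\inte K'\subset V$, and lift it to $\wt V$. Its image under $\wt f$ is a path in $\wt E_d$ from $e$ to $R_a$.

Since $R_d\cap\wt E_b=R_b$, it remains to show that $A\cap\wt E_b\subset R_d$. The part of $\wt X$ over $E_a\cup D_a$ is mapped into $R_{a+1}\subset R_d$. If $(x,e)\in\wt V$ and $e\in\wt E_b$, then $x\in f^{-1}(K_b)\subset K''$, and \eqref{E:near} applies.

Finally suppose that $e\in B$ and $\wt F(e,\tau)\in\wt E_b$ for some $\tau$. Then $\rho(e)\in K_c$. So the whole path $\wt F(e,\cdot)$ lies in $\wt E_d$, and $g\rho(e)\in K''$. By \eqref{E:near}, applied to $\wt g(e)\in\wt V$, this path ends in $R_d$. Hence it lies in $R_d$.
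\end{proof}

\noindent
{\em End of the proof.} By Lemma~\ref{L:clean}, the set $\wt\phi(\wt X)$ is $0$-clean. Proposition~\ref{P:key} gives a class $\alpha\in\BM_2(\wt X,\wt\Sigma)$ with $\sigma(\wt\phi_*\alpha)\ne0$. Let $\theta$ be the image of $\wt\phi_*\alpha$ in $\BM_2(A,A\cap\wt E_b)$. By (i) and (ii), $\sigma(\theta)\neq0$.

Let $\alpha'$ be the restriction of $\alpha$ to $\wt V\cap\inte\wt N'$, which is an open subset of $\wt X-\wt\Sigma$. Since $\phi(E_a\cup D_a)\subset E_b$, we have $\theta=\wt f_*\alpha'$. Pull $\alpha'$ back along $\wt g:\Omega_a\to\inte\wt N'$, using \eqref{E:duality}. This gives a class
\[
\beta=\wt g^*\alpha'\in\BM_2(B,B\cap\wt E_a).
\]
Let $\wt U\subset\wt N'$ be the preimage of $W'-(K'\cup g(K_a))$. Over $\wt U$ the map $\wt g$ is a lift of $g$, and it is proper of degree $1$. By the projection formula, $\wt g_*\beta$ and $\alpha'$ agree over $\wt U$. The second and third choices give $f(K'\cup g(K_a))\subset K_b$, so $\wt f^{-1}(\Omega_b)\subset\wt U$. Therefore
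\[
\theta=\wt f_*\wt g_*\beta=(\wt F_1)_*\beta\quad\text{in }\BM_2(A,A\cap\wt E_b).
\]
By the third choice, $\wt F$ is a proper homotopy of maps of pairs from $(B,B\cap\wt E_a)$ to $(A,A\cap\wt E_b)$. So $\theta=(\wt F_0)_*\beta$ comes from $B$. Since $B\cap zB=\emptyset$, property (iii) gives $\sigma(\theta)=0$. This contradiction proves Theorem~\ref{T:four}. \qed

\section{Geometric connectivity in high dimensions}\label{S:high}

\subsection{Inward $k$-tameness}

\begin{lemma}\label{L:tame}
\begin{enumerate}
\item An open manifold which has a proper handle decomposition with finitely many handles of index at most $k$ is inward $k$-tame.
\item A polyhedron properly dominated by an inward $k$-tame polyhedron is inward $k$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a neighborhood of infinity in the manifold. Choose a stage $Q$ of the decomposition whose interior contains the closure of the complement of $N$ and all handles of index at most $k$. Then $N$ is obtained from the compact set $N\cap Q$ by attaching handles of index greater than $k$. Cellular approximation gives the first claim.

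For the second, let $g:X\to X'$ and $f:X'\to X$ be a proper domination, and let $N$ be a neighborhood of infinity in $X$. Choose a neighborhood of infinity $N'\subset X'$ with $f(N')\subset N$. Then choose a neighborhood of infinity $N_1\subset N$ such that $g(N_1)\subset N'$ and the homotopy from the identity to $fg$ keeps $N_1$ in $N$.

Triangulate $N$ with $N_1$ as a subcomplex. The inclusion of the $k$-skeleton of $N_1$ is homotopic in $N$ to a map which factors through $N'$, and hence to a map into a compact set. Extend this homotopy over the finitely many other simplices of the $k$-skeleton of $N$. The resulting map still has relatively compact image, and cellular approximation finishes the proof.
\end{proof}

\subsection{W.g.s.c.\ manifolds which need 1-handles}

\begin{proof}[Proof of Proposition~\ref{P:example}]
By repeated spinning of the trefoil we obtain a knot $S^{n-2}\subset S^n$ whose group $\Gamma$ is the trefoil group. Let $T_0\cong S^{n-2}\times D^2$ be a tubular neighborhood of it, and let $\mu$ be a meridian. Choose $\eta\neq1$ in the commutator subgroup of $\Gamma$, and represent it by an embedded circle outside $T_0$. As $n\ge4$, this circle is unknotted in $S^n$. Its exterior $T_1$ is therefore another copy of $S^{n-2}\times D^2$, and it contains $T_0$.

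The circle has linking number zero with the knot, so $H_{n-2}(T_0)\to H_{n-2}(T_1)$ is zero. It has codimension at least $3$, so $\pi_1(T_1-\inte T_0)=\Gamma$. The fundamental groups of the two boundary components map isomorphically onto the infinite cyclic subgroups $\langle\mu\rangle$ and $\langle\eta\rangle$.

Form a sequence $T_0\subset T_1\subset T_2\subset\cdots$ in which each consecutive pair is a copy of $(T_1,T_0)$. The union $W^n$ is simply connected and acyclic, hence contractible. The group $\pi_1(T_i-\inte T_0)$ is an iterated amalgamated product of $i$ copies of $\Gamma$ over infinite cyclic subgroups, and it is a proper subgroup of the next such group. So $\pi_1(W^n-\inte T_0)$ is not finitely generated. Now apply Lemma~\ref{L:tame}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:high}}

Necessity follows from Lemma~\ref{L:tame}. For the second part, note also that a decomposition without handles of index $1,\dots,k$ has a single $0$-handle, so the manifold is $k$-connected.

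We prove sufficiency. A pair $(N,A)$, possibly disconnected, is called $j$-connected if every map $(D^i,S^{i-1})\to(N,A)$ with $i\le j$ is homotopic rel boundary into $A$. We use two classical theorems.
\begin{itemize}
\item (Wall \cite[Theorem 3]{Wa}.) Let $Z$ be a compact $n$-manifold and $V$ a union of components of $\partial Z$. If $(Z,V)$ is $k$-connected and $k\le n-4$, then $Z$ has a handle decomposition on $V$ without handles of index at most $k$.
\item (Hudson \cite[Theorem 8.2]{Hu}.) Let $N$ be a connected $n$-manifold, let $q\le n-3$, and suppose that $(N,\partial N)$ is $(2q-n+1)$-connected. Then every map $(D^q,S^{q-1})\to(N,\partial N)$ is homotopic, as a map of pairs, to a proper PL embedding.
\end{itemize}
In the next two lemmas $N$ is a manifold of dimension $n\ge5$ with compact boundary.

\begin{lemma}\label{L:excise}
Let $A\subset N$ consist of a collar of $\partial N$ and finitely many handles of index at most $n-3$. Put $N'=\cl(N-A)$. If $(N,A)$ is $j$-connected, then so is $(N',\partial N')$. If moreover $j\ge2$, then $\pi_{j+1}(N',\partial N')\to\pi_{j+1}(N,A)$ is bijective on each component.
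\end{lemma}

\begin{proof}
The dual handles have index at least $3$. So the inclusions $\partial N'\subset A$ and $N'\subset N$ induce bijections on components and isomorphisms on fundamental groups. This settles the case $j\le1$. For $j\ge2$ the four fundamental groups agree, component by component. Apply excision in the universal covers and the relative Hurewicz theorem.
\end{proof}

\begin{lemma}\label{L:handles}
Let $1\le q\le n-3$, and let $(N,\partial N)$ be $(q-1)$-connected. Given finitely many maps $(D^q,S^{q-1})\to(N,\partial N)$, there is a submanifold $A\subset N$, consisting of a collar of $\partial N$ and finitely many $q$-handles, such that each of the maps is homotopic rel boundary into $A$. The pair $(N,A)$ is $(q-1)$-connected.
\end{lemma}

\begin{proof}
The last assertion holds for any $A$ of this form, since spheres of dimension less than $q$ in $A$ deform into $\partial N$.

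For $q\le2$, general position turns the given maps into disjoint embeddings, and we take these as the cores of the handles.

For $q\ge3$ we treat the maps one at a time. Suppose that $A$ works for some of them, and put $N'=\cl(N-A)$. By Lemma~\ref{L:excise}, the pair $(N',\partial N')$ is $(q-1)$-connected, and the class of the next map in $\pi_q(N,A)$ comes from $\pi_q(N',\partial N')$. Since $2q-n+1\le q-2$, Hudson's theorem represents the latter class by a properly embedded disc. This disc has codimension at least $3$, so it is locally flat and its regular neighborhood is a $q$-handle. Add this handle to $A$.
\end{proof}

Now let $W^n$ be inward $k$-tame, with $1\le k\le n-4$. Call a neighborhood of infinity $N$ {\em $j$-good} if it is a submanifold of codimension zero and $(N,\partial N)$ is $j$-connected. In that case $N$ is homotopy equivalent rel $\partial N$ to a CW complex obtained from $\partial N$ by attaching cells of dimension greater than $j$.

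\begin{proposition}\label{P:good}
Every neighborhood of infinity contains a $k$-good one.
\end{proposition}

\begin{proof}
The complement of the interior of any non-empty compact submanifold of codimension zero is $0$-good. So it suffices to find a $j$-good neighborhood inside a $(j-1)$-good neighborhood $N$, for $1\le j\le k$.

Let $N^*$ be a CW model of $N$ in which all cells outside $\partial N$ have dimension at least $j$. By inward $k$-tameness, the inclusion of the $j$-skeleton of $N^*$ is homotopic to a map into a finite subcomplex. Enlarge this subcomplex to a finite subcomplex $C$ which contains $\partial N$ and the track of the $j$-skeleton of $\partial N$. Every $j$-cell of $N^*$ is attached to $\partial N$, so it is homotopic rel boundary into $C$. It is therefore homotopic rel boundary into the union $B$ of $\partial N$ and the $j$-cells of $C$. Thus the map $B\to N$ is $j$-connected.

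Apply Lemma~\ref{L:handles}, with $q=j$, to the cells of $B-\partial N$. Up to homotopy rel $\partial N$, the map $B\to N$ then factors through $A$. Both $B$ and $A$ are obtained from $\partial N$, up to homotopy, by attaching $j$-cells. So $B\to A$ is $(j-1)$-connected, and it follows that $A\to N$ is $j$-connected. By Lemma~\ref{L:excise}, $\cl(N-A)$ is $j$-good.
\end{proof}

\begin{proposition}\label{P:step}
Let $N$ be $k$-good and let $C\subset W^n$ be compact. There is a $k$-good neighborhood of infinity $N^+\subset\inte N-C$ such that the pair $(\cl(N-N^+),\partial N)$ is $k$-connected.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:good} there is a $k$-good neighborhood $N'\subset\inte N-C$. Triangulate the compact manifold $Z=\cl(N-N')$, and let $Z_k$ be the union of $\partial N$ and the $k$-skeleton of $Z$. Since $N$ is $k$-good, $Z_k$ deforms rel $\partial N$ into $\partial N$ within $N$.

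Up to homotopy rel $Z$, the manifold $N$ is obtained from $Z$ by attaching the cells of a model of $(N',\partial N')$, all of dimension at least $k+1$. By cellular approximation and compactness, the deformation of $Z_k$ needs only finitely many of these cells, all of dimension exactly $k+1$. Apply Lemma~\ref{L:handles} to these cells in $N'$, with $q=k+1\le n-3$. We obtain $A\subset N'$ such that $Z_k$ deforms rel $\partial N$ into $\partial N$ within $Z\cup A$.

Up to homotopy, $Z\cup A$ is obtained from $Z_k$ by attaching cells of dimension at least $k+1$. Hence $(Z\cup A,\partial N)$ is $k$-connected. The pair $(N',A)$ is also $k$-connected, so $N^+=\cl(N'-A)$ is $k$-good by Lemma~\ref{L:excise}.
\end{proof}

\noindent
{\em End of the proof of Theorem~\ref{T:high}.} Start with a $k$-good neighborhood $N_0$. Repeated use of Proposition~\ref{P:step} gives $k$-good neighborhoods $N_0\supset N_1\supset\cdots$ with empty intersection, such that every pair $(\cl(N_i-N_{i+1}),\partial N_i)$ is $k$-connected. By Wall's theorem, each of these cobordisms has a handle decomposition without handles of index at most $k$. Together with any handle decomposition of the compact manifold $\cl(W^n-N_0)$, they prove the first part.

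If $W^n$ is also $k$-connected, then the complement of the interior of an $n$-ball is $k$-good, and we take it as $N_0$. The resulting decomposition has one $0$-handle and no handles of index $1,\dots,k$. This proves the second part. \qed

\end{document}
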